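\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Nb}{\overline{\mathbb{N}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mb}{\bar\mu}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}

\title{A Feller test at infinity for exchangeable\\ fragmentation-coalescence processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kyprianou, Pagett, Rogers and Schweinsberg showed that Kingman's coalescent of rate $c$, with each block shattered at rate $\lambda$, comes down from infinity exactly when $2\lambda<c$. For coalescents with multiple mergers and other fragmentations, later work has given sufficient conditions on either side of the transition. We give a necessary and sufficient condition for coming down from infinity, and another for reaching infinity. They hold for every $\Lambda$-coalescent with $\Lambda(\{1\})=0$, and more generally for regular $\Xi$-coalescents, combined with any exchangeable fragmentation of finite rate. (At infinite rate the process is always infinite.) The conditions have the form of Feller's boundary test, with a scale function and a speed measure given by a linear recursion. They reduce to closed-form series whenever the coalescent has a Kingman component. In the regularly varying case they reveal second-order phase transitions at the two known critical points.
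\end{abstract}

\section{Introduction}

A coalescent that comes down from infinity may cease to do so when its blocks are allowed to split, and splitting may also carry a finite number of blocks back to infinity. This paper determines when each of these things happens.

Kingman \cite{Kin} proved that if every pair of blocks merges at rate $c>0$, then infinitely many blocks are reduced at once to finitely many. Schweinsberg \cite{Sch1} showed that a $\Lambda$-coalescent with $\Lambda(\{1\})=0$ has this property if and only if $\sum_n1/\Phi(n)<\infty$, where $\Phi(n)$ is the mean rate at which blocks are lost when $n$ are present. Berestycki \cite{Ber} added fragmentation, obtaining the exchangeable fragmentation-coalescence (EFC) processes, and gave a first sufficient condition for them to come down from infinity. A phase transition was found by Kyprianou, Pagett, Rogers and Schweinsberg \cite{KPRS}, who let each block of Kingman's coalescent break into singletons at rate $\lambda$. If $\theta:=2\lambda/c<1$, the number of blocks is a recurrent Feller process for which $\infty$ is instantaneous, regular and not sticky. If $\theta\ge1$, then $\infty$ is absorbing.

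The closest work to ours concerns `simple' EFC processes, in which a $\Lambda$-coalescent is combined with a fragmentation of finite rate that creates no singletons. Let $\mu(k)$, for $k\in\Nb:=\N\cup\{\infty\}$, be the rate at which an infinite block splits into $k+1$ pieces, and let $\mb(k)=\mu(\{k,k+1,\dots,\infty\})$. Assuming Schweinsberg's condition, Foucart \cite{F22} proved that the process comes down from infinity if $\limsup\theta_n<1$ and stays infinite if $\liminf\theta_n>1$, where
\[
\theta_n=\sum_{k\ge1}\frac{n\mb(k)}{\Phi(n+k)}.
\]
He also settled the critical case when all mergers are binary. Foucart and Zhou \cite{FZ22} gave sufficient conditions for explosion and for non-explosion. In \cite{FZ23} they proved the Feller property by duality with a Wright--Fisher process, and noted that no necessary and sufficient conditions for the type of the boundary were known. Ji and Zhou \cite{JZ} have since given sufficient conditions in a critical regime where $\Phi(n)/n$ is of the order of a power of $\log n$. Integral tests are available for related models with pairwise interaction, whose duals are diffusions \cite{BP,F19}. A continuous-state analogue of the general model is studied in \cite{FR}.

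An EFC process $\Pi$ is specified by a coagulation measure $C$ and a fragmentation measure $F$ on the set $\cP$ of partitions of $\N$; details are recalled in Section 2. The measure $C$ is given by a Kingman coefficient $c\ge0$ and a measure $\nu$ on mass partitions $x=(x_1,x_2,\dots)$. Write $|x|=\sum_ix_i$, and write $\#\pi$ for the number of blocks of $\pi$. We assume throughout that $C\ne0$ and that
\begin{equation}\label{H}
C(\#\pi<\infty)=0,\qquad \int|x|^2\,\nu(\dd x)<\infty .
\end{equation}
The first condition says that no single event merges infinitely many blocks into finitely many. The second is the regularity condition of Limic \cite{Lim}. Both hold for every $\Lambda$-coalescent with $\Lambda(\{1\})=0$. In this notation
\[
\Phi(n)=c\binom n2+\int\sum_i\big(nx_i-1+(1-x_i)^n\big)\,\nu(\dd x),
\qquad \mu(k)=F(\#\pi=k+1).
\]
Let $N(t)=\#\Pi(t)$. If $F$ is infinite, then $N(t)=\infty$ for all $t>0$ (Proposition \ref{infinite}), so outside that proposition we take $0<F(\cP)<\infty$. Nothing else is asked of $F$. In particular it may create singletons, as it does in \cite{KPRS}. The initial partition is assumed to be \emph{admissible}, meaning that it has infinitely many blocks or that all its blocks are infinite. Every exchangeable random partition is almost surely admissible.

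Set $m_1=1$ and $g_1=0$, and for $n\ge2$ let
\begin{equation}\label{rec}
\Phi(n)\,m_n=\sum_{k=1}^{n-1}k\,\mb(n-k)\,m_k,
\qquad
\Phi(n)\,g_n=1+\sum_{k=1}^{n-1}k\,\mb(n-k)\,g_k .
\end{equation}
We shall see that $s_n:=g_n/m_n$ is nondecreasing, with limit $s_\infty\le\infty$. Define
\[
\cD=\sum_{n\ge1}m_ns_n=\sum_{n\ge2}g_n,
\qquad
\cA=\sum_{n\ge1}m_n(s_\infty-s_n).
\]
These are the two series in Feller's test for a birth and death chain with speed measure $m$ and scale function $s$. Our main result is that they classify the boundary of $N$, although $N$ makes large jumps in both directions.

\begin{theorem}[Boundary classification]\label{main}
The process $N$ is a Feller process on $\Nb$.
\begin{enumerate}
\item[(i)] If $\cD<\infty$, then $N$ comes down from infinity. From any starting state, $N(t)<\infty$ almost surely for each $t>0$, so that $\infty$ is instantaneous and not sticky. Moreover, $N$ is uniformly ergodic. If $\cD=\infty$, then $\infty$ is absorbing.
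\item[(ii)] If $\cA<\infty$, then $N$ almost surely reaches $\infty$ from every finite state, and $\infty$ is regular for itself. If $\cA=\infty$, then from a finite state $N$ almost surely never reaches $\infty$.
\end{enumerate}
\end{theorem}

Thus $\infty$ is a regular reflecting boundary when both series converge, an entrance when only $\cD$ does, an exit when only $\cA$ does, and natural when neither does. Its type depends on the coalescent only through $\Phi$. Foucart's number $\theta_k$ is the total weight with which $g_k$ enters the later terms of \eqref{rec}.

When $F=0$ we have $g_n=1/\Phi(n)$, and $\cD<\infty$ is Schweinsberg's condition. Already in that case the test fails for some coalescents that are not regular \cite[Example 34]{Sch2}. We offer no criterion for such coalescents.

The recursions \eqref{rec} have no closed-form solution in general. However, they can be solved up to constants as soon as there is a Kingman component.

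\begin{theorem}[Explicit tests]\label{explicit}
Suppose that $c>0$, and let
\[
E_n=\exp\bigg(\sum_{k=2}^n\frac{k\,\mb(k)}{\Phi(k)}\bigg).
\]
Then $N$ comes down from infinity if and only if $\sum_nE_n/n^2<\infty$, and $N$ reaches infinity if and only if $\sum_n1/(nE_n)<\infty$.
\end{theorem}

For the process of \cite{KPRS} we have $E_n\asymp n^\theta$, which recovers their phase transition. The critical case can, however, go either way. Take their process with $\theta=1$, and add the multiple mergers of $\Lambda(\dd x)=a\,\dd x/(x\log^2x)$ on $(0,1/2)$. Splitting the integral for $\Phi$ at $x=1/n$ gives
\[
\Phi(n)=\binom n2\Big(c+\frac{a}{\log n}+O\Big(\frac1{\log^2n}\Big)\Big),
\qquad E_n\asymp n(\log n)^{-a/c}.
\]
This process comes down from infinity if and only if $a>c$, although $\theta_n\to1$ for every $a$.

There are second-order transitions without a Kingman component too. Let $\psi=\Gamma'/\Gamma$, and put
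\[
\ell(n)=\sum_{k=1}^n\mb(k),\qquad \ell^*(n)=\sum_{k\ge1}\frac{n\,\mb(k)}{n+k}.
\]

\begin{theorem}[Critical windows]\label{window}
Suppose that $\mb$ is regularly varying with index $-\alpha$, where $0<\alpha<1$, and let
\[
\delta_n=\Big(\frac{\Phi(n)}{n\ell(n)}-1\Big)\log n,
\qquad
\delta^*_n=\Big(1-\frac{\Phi(n)}{n\ell^*(n)}\Big)\log n .
\]
\begin{enumerate}
\item[(i)] The process $N$ comes down from infinity if $\liminf\delta_n>\psi(2-\alpha)-\psi(1)$, and stays infinite if $\limsup\delta_n<\psi(2-\alpha)-\psi(1)$.
\item[(ii)] The process $N$ reaches infinity if $\liminf\delta^*_n>\psi(1)-\psi(\alpha)$, and does not if $\limsup\delta^*_n<\psi(1)-\psi(\alpha)$.
\end{enumerate}
\end{theorem}

For example, let $\Phi(n)\sim dn^{2-\alpha}$ and $\mb(n)\sim bn^{-\alpha}$, with relative errors $o(1/\log n)$. Then $N$ comes down from infinity if and only if $b/d<1-\alpha$, and reaches infinity if and only if $b/d>\sin(\pi\alpha)/\pi$. The two thresholds were located in \cite{F22,FZ22}. Theorem \ref{window} decides what happens at them, and how large a correction is needed to change the answer.

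To prove Theorem \ref{main} we compare $N$ with the chain that has the same upward jumps but moves down only by single steps, at rate $\Phi(n)$. For such skip-free chains, recursions like \eqref{rec} are standard \cite{LPW,Yam,Zha}. On concave functions the two generators are ordered, which is the familiar source of sufficient conditions, as in \cite{Sch1,F22}. The new point is a bound in the opposite direction. Exchangeability forces the natural Lyapunov functions of $N$ to be mixtures of the functions $1-z^n$, and on such mixtures the difference between the generators vanishes at infinity.

Section 2 collects what we need about EFC processes. The three theorems are proved in Sections 3, 4 and 5.

\section{Background}

We refer to \cite{Ber,Bert} for the standard facts in the next three paragraphs. A mass partition is a nonincreasing sequence $x$ of nonnegative numbers with $|x|\le1$. Put each integer independently into box $i$ with probability $x_i$, and leave it as a singleton with probability $1-|x|$. The law $\rho_x$ of the resulting partition is called a paintbox. Every finite exchangeable measure on $\cP$ is a mixture of paintboxes. Hence an exchangeable random partition almost surely has either infinitely many singletons or only infinite blocks, and restricting it to a fixed infinite set does not change its number of blocks.

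The coagulation measure is $C=c\sum_{i<j}\delta_{\epsilon_{ij}}+\int\rho_x\,\nu(\dd x)$, where the only non-singleton block of $\epsilon_{ij}$ is $\{i,j\}$. The fragmentation measure $F$ is exchangeable, gives no mass to $\{\N\}$, and gives finite mass to the partitions that separate $1$ from $2$. At the atoms $(t,\pi)$ of a Poisson process of intensity $\dd t\,C(\dd\pi)$, blocks of $\Pi(t-)$ are merged when their indices lie in the same block of $\pi$. For each $k$, at the atoms of an independent Poisson process of intensity $\dd t\,F(\dd\pi)$, the $k$th block is replaced by its intersections with the blocks of $\pi$. This defines a c\`adl\`ag Feller process $\Pi$ on $\cP$, from any initial partition.

The restriction of $\Pi$ to a finite set is a Markov chain whose rates do not depend on the labels. We may therefore run the process on any countable set, its law is equivariant under bijections, and its restriction to a subset is again an EFC process with measures $C$ and $F$.

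Write $[M]=\{1,\dots,M\}$ and $N_M(t)=\#(\Pi(t)|_{[M]})$, so that $N_M(t)\uparrow N(t)$. We first dispose of infinite fragmentation measures. The result goes back to Berestycki \cite{Ber}; we include a short proof.

\begin{proposition}\label{infinite}
If $F(\cP)=\infty$, then almost surely $N(t)=\infty$ for all $t>0$.
\end{proposition}

\begin{proof}
For $b>k$ let $\beta(b,k)=C(\#(\pi|_{[b]})\le k)<\infty$. By \eqref{H}, $\beta(b,k)\downarrow0$ as $b\to\infty$. Let $\varphi_r$ be the rate at which a block of size $r$ splits, so that $\varphi_r\uparrow\infty$. Fix $j>k$ and $t>\varepsilon>0$, and let $O_M$ be the time that $N_M$ spends in $[j]$ before $t$.

While $N_M\le j$, the process $N_M\wedge(j+1)$ jumps up at rate at least $\varphi_{\lceil M/j\rceil}$. Its downward jumps have size at most $j$ and always occur at rate at most $\beta(j+1,j)$. Hence $\varphi_{\lceil M/j\rceil}\E[O_M]\le j+j\beta(j+1,j)t$, and so $\E[O_M]\to0$ as $M\to\infty$.

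If $N\le k$ at some time in $[\varepsilon,t]$, then either $O_M\ge\varepsilon$ or $N_M$ jumps into $[k]$ from above by time $t$. This has probability at most
$(\varepsilon^{-1}+\beta(k+1,k))\E[O_M]+t\beta(j+1,k)$. Let $M\to\infty$ and then $j\to\infty$.
\end{proof}

From now on $0<F(\cP)=\mb(1)<\infty$, and we write $\lambda=\mu(\infty)$. The next observation is as in \cite{KPRS}.

\begin{proposition}\label{rc}
Almost surely, $N$ is right-continuous in $\Nb$, and $\Pi$ is constant on a right neighbourhood of every $t$ with $N(t)<\infty$.
\end{proposition}

\begin{proof}
For each $k$, the atoms that can change a partition with $k$ blocks form a locally finite set of times. This gives the second statement. If $N(t)=\infty$, then $\liminf_{u\downarrow t}N(u)\ge N_M(t)$ for every $M$, which gives right-continuity at $t$.
\end{proof}

For $f$ bounded on $\Nb$ and $n\in\N$, put $\nabla f(n)=f(n)-f(n-1)$ and
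\begin{gather*}
\cL^{\rm c}f(n)=\int\big[f(\#(\pi|_{[n]}))-f(n)\big]C(\dd\pi),
\qquad
\cL^{\rm f}f(n)=n\sum_{k\in\Nb}\mu(k)\big[f(n+k)-f(n)\big],\\
\cL=\cL^{\rm c}+\cL^{\rm f},\qquad
\cG=-\Phi\nabla+\cL^{\rm f},\qquad
\cR=\cG-\cL=-\Phi\nabla-\cL^{\rm c}.
\end{gather*}
Here $\Phi(1)=0$, so $f(0)$ plays no role. If $f$ is nondecreasing and $f(\infty)=\lim f(n)$, then
\begin{equation}\label{tail}
\cG f(n)=-\Phi(n)\nabla f(n)+n\sum_{k\ge1}\mb(k)\nabla f(n+k).
\end{equation}
A fragmentation by $\pi$ raises $N_M$ by an amount between $0$ and $\#\pi-1$. For bounded nondecreasing $f$, Dynkin's formula for the finite chain $\Pi|_{[M]}$ therefore gives
\begin{equation}\label{dynkin}
\E\int_0^t\cL^{\rm c}f(N_M(u))\,\dd u\le\E\big[f(N_M(t))-f(N_M(0))\big]\le\E\int_0^t\cL f(N_M(u))\,\dd u .
\end{equation}
Finally, note that $\Phi(n)=\int(n-\#(\pi|_{[n]}))\,C(\dd\pi)$, and that $\Phi$ is convex with $\Phi(0)=0$. Hence
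\begin{equation}\label{Phi}
r_n:=\frac{\Phi(n)}n\ \text{ is nondecreasing},\qquad c\binom n2\le\Phi(n)\le\Phi(2)\binom n2 .
\end{equation}

\section{Proof of Theorem \ref{main}}

Let $\cB$ be the class of bounded functions on $\Nb$ that satisfy
\[
f(n)=\int_{[0,1)}(1-z^n)\,\gamma(\dd z),\qquad n\in\N,
\]
for some finite measure $\gamma$. With $f(0)=0$, such a function is bounded, nondecreasing and concave on the nonnegative integers. Consequently $n\nabla f(n)\le f(n)\le nf(1)$ and $n\nabla f(n)\to0$. The following lemma compares the two generators on $\cB$.

\begin{lemma}\label{compare}
There is a constant $K$, depending only on $C$, such that every $f\in\cB$ satisfies
\[
0\le\cR f(n)\le Kf(n)\quad(n\in\N),\qquad \lim_{n\to\infty}\cR f(n)=0 .
\]
\end{lemma}

\begin{proof}
By dominated convergence it is enough to treat $f(n)=1-z^n$, where $y:=1-z\in(0,1]$. Also $\cR f(1)=0$, so let $n\ge2$. Writing $J=n-\#(\pi|_{[n]})$, we have $\cR f(n)=\int d(J)\,C(\dd\pi)$, where
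\[
d(J)=z^{n-J}-z^n-Jyz^{n-1}=y\sum_{j=1}^Jz^{n-j}(1-z^{j-1}).
\]
It follows that
\begin{equation}\label{d}
0\le d(J)\le\min\Big\{y^2\binom J2z^{n-J},\ z^{n-J}-z^n\Big\}.
\end{equation}
In particular, the Kingman part of $C$ contributes nothing.

Under $\rho_x$, let $B$ be the number of elements of $[n]$ that are put into a box. Then $J\le B$, and $B$ is binomial with parameters $n$ and $p=|x|$. If $p\le1/2$, the first bound in \eqref{d} gives
\[
\int d(J)\,\dd\rho_x\le y^2\,\E\Big[\binom B2z^{n-B}\Big]
=y^2\binom n2p^2\big(1-(1-p)y\big)^{n-2}\le2p^2(ny)^2e^{-ny/2}.
\]
The factor $(ny)^2e^{-ny/2}$ tends to $0$ as $n\to\infty$, and is at most an absolute constant times $1-e^{-ny}\le1-z^n$. The factor $p^2$ is $\nu$-integrable by \eqref{H}.

The set $\{|x|>1/2\}$ has finite $\nu$-measure, and there we use the second bound in \eqref{d}. That bound is at most $1-z^n$. It tends to $0$ for $C$-almost every $\pi$, because $n-J\uparrow\#\pi=\infty$ by \eqref{H}. Dominated convergence completes the proof.
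\end{proof}

We shall use a version of the monotone coupling of \cite{F22}. Run the process on $\N\times\N$, starting from the blocks $B_i=\{i\}\times\N$. For $n\in\Nb$, let $N^{(n)}(t)$ be the number of blocks that meet $\bigcup_{i\le n}B_i$, and let $\PP_n$ be the law of $N^{(n)}$. By relabelling, $\PP_n$ is the law of $N$ from any partition that consists of $n$ infinite blocks. Clearly
\begin{equation}\label{mono}
N^{(n)}(t)\uparrow N^{(\infty)}(t)\qquad\text{as }n\to\infty .
\end{equation}
A finite block cannot split as freely as an infinite one. Since $F$ may create singletons, we must show that this makes no difference to $N$.

\begin{lemma}\label{feller}
If $\Pi(0)=\pi$ is admissible, then almost surely $\Pi(t)$ is admissible for all $t$, and $N$ has law $\PP_{\#\pi}$. The laws $(\PP_n)_{n\in\Nb}$ are those of a Feller process on $\Nb$, whose jump rates from finite states are given by $\cL$.
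\end{lemma}

\begin{proof}
Let $\phi$ be continuous on $\Nb$. By \eqref{mono}, the function $Q_t\phi(n):=\E_n[\phi(N(t))]$ is continuous on $\Nb$.

Let $\Pi^0$ be the restriction of the above process to $\N\times\{1\}$, which we identify with $\N$, and let $N^0=\#\Pi^0\le N^{(\infty)}$. The process $\Pi^0$ starts from singletons, so $\Pi^0(t)$ is exchangeable. We claim that for each $t>0$,
\begin{equation}\label{same}
N^0(t)=N^{(\infty)}(t)\quad\text{almost surely.}
\end{equation}

Suppose first that $c=0$ and $\int|x|\,\nu(\dd x)<\infty$, so that $r_n$ is bounded. For $f(n)=1-z^n$, Lemma \ref{compare} shows that $-\cL^{\rm c}f(n)=r_n\,n\nabla f(n)+\cR f(n)$ tends to $0$ as $n\to\infty$, and lies between $0$ and $K'f(n)$ with $K'$ independent of $z$. Letting $M\to\infty$ in the first inequality of \eqref{dynkin}, we obtain
\[
\E\big[z^{N^0(t)}\big]\le K'\int_0^t\E\big[1-z^{N^0(u)};\,N^0(u)<\infty\big]\,\dd u .
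\]
Now let $z\uparrow1$. This gives $N^0(t)=\infty$ almost surely, and \eqref{same} follows.

In the remaining case, the rate at which a given one of $b$ blocks takes part in a merger is
\[
\kappa(b)=c(b-1)+\int\sum_ix_i\big(1-(1-x_i)^{b-1}\big)\,\nu(\dd x),
\]
which increases to infinity with $b$. For $M\le\infty$, let $I_M(u)$ be the indicator that $\{1\}$ is a block of $\Pi^0(u)|_{[M]}$. For finite $M$, it jumps from $0$ to $1$ at rate at most $\mb(1)$, and from $1$ to $0$ at rate $\kappa(N^0_M(u))$. Since $I_\infty\le I_M$,
\[
\E\int_0^t\kappa(N^0_M(u))I_\infty(u)\,\dd u\le1+\mb(1)t .
\]
By exchangeability, $N^0(u)=\infty$ almost surely on $\{I_\infty(u)=1\}$. Letting $M\to\infty$, we deduce that for almost every $u>0$ the partition $\Pi^0(u)$ almost surely has no singletons, and hence only infinite blocks. For such $u$, the Markov property of $\Pi^0$ gives
\[
\E[\phi(N^0(u+t))]=\E[Q_t\phi(N^0(u))].
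\]
Let $u\downarrow0$ along such times. By Proposition \ref{rc}, $\E[\phi(N^0(t))]=Q_t\phi(\infty)$. The two sides of \eqref{same} are thus ordered and have the same law, which proves the claim. By right-continuity, \eqref{same} holds for all $t$ simultaneously.

Now let $\pi$ have infinitely many blocks. Relabel it so that its $i$th block is a subset of $B_i$ containing $(i,1)$. The process started from $\pi$ is then a restriction of the process on $\N\times\N$, and $N^0\le N\le N^{(\infty)}$. So $N$ has law $\PP_\infty$. On $\{N(t)<\infty\}$, the equality $N(t)=N^0(t)$ shows that each block of $\Pi(t)$ contains a block of $\Pi^0(t)$, and these are almost surely infinite. Thus $\Pi(t)$ is almost surely admissible. The same is true if $\pi$ consists of finitely many infinite blocks, since up to relabelling we may then start from a paintbox. By Proposition \ref{rc}, admissibility at rational times implies admissibility at all times.

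The Markov property of $N$ now follows from that of $\Pi$. We have seen that $Q_t$ preserves continuity, and $Q_t\phi\to\phi$ pointwise as $t\downarrow0$ by right-continuity, so $N$ is Feller. When $N$ is finite all blocks are infinite, and the jump rates are read from the Poisson construction.
\end{proof}

Let $T_M=\inf\{t\ge0:N(t)>M\}$ and $\zeta=\inf\{t\ge0:N(t)=\infty\}$. Feller processes are quasi-left-continuous, so $T_M\uparrow\zeta$ almost surely. For $n\in\Nb$ define
\[
u(n)=\E_n\int_0^\infty e^{-t}\big(1-2^{-N(t)}\big)\,\dd t,
\qquad v(n)=\E_n[e^{-\zeta}].
\]
Then $u(\infty)=\lim u(n)$ by \eqref{mono}, and $v(\infty)=1$. Conditioning on the first jump gives
\begin{equation}\label{backward}
\cL u(n)=u(n)-1+2^{-n},\qquad \cL v(n)=v(n),\qquad n\in\N .
\end{equation}
The first part of the next lemma is a form of the moment duality of \cite{GS,FZ23} that does not require the dual process.

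\begin{lemma}\label{finetti}
The functions $u$ and $v$ belong to $\cB$. Either $v$ vanishes on $\N$, or $v(1)>0$ and $v(n)\to1$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Take the process on $\N\times\N$ and an independent standard exponential time $\mathbf e$. Mark each block of $\Pi(\mathbf e)$ independently with probability $1/2$, and let $A_i$ be the event that a marked block meets $B_i$. Then $u(n)=\PP(A_1\cup\dots\cup A_n)$. The events $A_i$ are exchangeable, so de Finetti's theorem gives a random variable $Z\in[0,1]$ with $u(n)=\E[1-Z^n]$. Thus $u\in\cB$. The same argument applies to $v$, with $A_i$ the event that infinitely many blocks meet $B_i$ at some time up to $\mathbf e$.

Suppose that $v$ does not vanish on $\N$. Then $v(1)>0$, since $v(n)\le nv(1)$. If $\lambda=0$, then $N(T_M)$ is finite, so
\[
v(1)=\E_1\big[e^{-T_M}v(N(T_M))\big]\le\E_1[e^{-T_M}]\sup_{n\in\N}v(n).
\]
Letting $M\to\infty$ shows that the supremum is $1$. If $\lambda>0$, then \eqref{backward}, \eqref{Phi} and Lemma \ref{compare} give
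\[
\lambda n(1-v(n))\le\cL^{\rm f}v(n)=v(n)+\Phi(n)\nabla v(n)+\cR v(n)=o(n),
\]
and again $v(n)\to1$.
\end{proof}

The next two lemmas deal with $\cD$.

\begin{lemma}\label{Dinf}
If $\cD=\infty$, then $\infty$ is absorbing.
\end{lemma}

\begin{proof}
Suppose that $\infty$ is not absorbing. By Proposition \ref{rc}, under $\PP_\infty$ the process spends positive time in $\N$ with positive probability. Hence $u(\infty)=1-2\varepsilon$ for some $\varepsilon>0$. By \eqref{backward} and Lemmas \ref{compare} and \ref{finetti}, $\cG u(n)=\cL u(n)+\cR u(n)\to-2\varepsilon$. So by \eqref{tail} there is $n_0\ge2$ such that
\[
\Phi(n)\nabla u(n)\ge\varepsilon+n\sum_{l>n}\mb(l-n)\nabla u(l),\qquad n\ge n_0 .
\]
Multiply by $g_n$, sum over $n_0\le n\le M$, and apply \eqref{rec} on the left. This gives
\[
\sum_{n=n_0}^M\nabla u(n)\Big(1+\sum_{k<n}k\mb(n-k)g_k\Big)
\ge\varepsilon\sum_{n=n_0}^Mg_n+\sum_{n_0\le k<n\le M}k\mb(n-k)g_k\nabla u(n).
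\]
The terms with $k\ge n_0$ cancel. As $\sum_n\nabla u(n)\le1$, we are left with
\[
\varepsilon\sum_{n=n_0}^Mg_n\le1+\mb(1)\sum_{k<n_0}kg_k
\]
for all $M$. Hence $\cD<\infty$.
\end{proof}

\begin{lemma}\label{Dfin}
If $\cD<\infty$, then $\int_0^\infty\mathbf 1_{\{N(t)=\infty\}}\dd t=0$ almost surely, from any starting state.
\end{lemma}

\begin{proof}
Choose integers $k_j$ with $\sum_ng_n\min(1,n/k_j)\le2^{-j}$, and set $a_n=\sum_{j\ge1}\min(1,n/k_j)$. Then $a_n\uparrow\infty$, the sequence $a_n/n$ is nonincreasing, and $\sum_na_ng_n<\infty$. On nonnegative sequences indexed by $n\ge2$, define
\[
Hw(n)=\frac1{r_n}\sum_{k\ge1}\mb(k)w(n+k),\qquad \Delta=\sum_{j\ge0}H^j(a/\Phi).
\]
Give each finite sequence $2\le n_0<\dots<n_j$ the weight
\[
\frac1{\Phi(n_0)}\prod_{i=1}^j\frac{n_{i-1}\,\mb(n_i-n_{i-1})}{\Phi(n_i)} .
\]
Iterating \eqref{rec} shows that $g_n$ is the total weight of the sequences that end at $n$. Likewise, $\Delta(n)$ is the sum, over the sequences that begin at $n$, of the weight multiplied by $a_{n_j}$. Therefore $\sum_n\Delta(n)=\sum_na_ng_n<\infty$.

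By \eqref{Phi}, $a/\Phi$ is nonincreasing and $H$ preserves this property, so $\Delta$ is nonincreasing. Hence $h(n)=\sum_{2\le k\le n}\Delta(k)$, $n\in\Nb$, is bounded, nondecreasing and concave. Concavity gives $\cL^{\rm c}h\le-\Phi\nabla h$. Together with \eqref{tail} and the identity $\Delta=a/\Phi+H\Delta$, this yields
\[
\cL h(n)\le\cG h(n)=-a_n\quad(n\ge2),\qquad\cL h(1)\le\mb(1)h(\infty).
\]
By \eqref{dynkin},
\[
\E\int_0^ta_{N_M(u)}\,\dd u\le h(\infty)+\big(a_1+\mb(1)h(\infty)\big)t .
\]
Let $M\to\infty$. Since $a_n\uparrow\infty$, the result follows by monotone convergence.
\end{proof}

We turn to $\cA$. Let $X$ be the minimal Markov chain with generator $\cG$, started from $1$, and let $S_M$ be the first time that it exceeds $M$. Since $\mb(1)>0$, this time has finite mean.

\begin{lemma}\label{skip}
The sequence $(s_n)$ is nondecreasing, and $\E[S_M]\uparrow\cA$ as $M\to\infty$.
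\end{lemma}

\begin{proof}
Let $o_n$ be the mean time that $X$ spends at $n$ before $S_M$, so that $o_{M+1}=0$. Fix $2\le n\le M+1$. Up to and including time $S_M$, the number of jumps from $[n-1]$ to its complement exceeds the number of jumps from $n$ to $n-1$ by exactly one. Taking expectations,
\[
\sum_{k<n}k\mb(n-k)o_k-\Phi(n)o_n=1 .
\]
Comparison with \eqref{rec} gives $o_n=o_1m_n-g_n$ for $n\le M+1$. The case $n=M+1$ shows that $o_1=s_{M+1}$, so $o_n=m_n(s_{M+1}-s_n)$. As $o_M\ge0$, we have $s_{M+1}\ge s_M$. Finally, $\E[S_M]=\sum_{n\le M}m_n(s_{M+1}-s_n)$, which increases to $\cA$.
\end{proof}

The second half of the next proof adds a small rate of shattering and then lets it vanish. A similar perturbation is applied to the dual process in \cite{FZ23}.

\begin{lemma}\label{Alem}
We have $v(1)>0$ if and only if $\cA<\infty$.
\end{lemma}

\begin{proof}
By Lemmas \ref{compare} and \ref{finetti}, $\cG v\ge\cL v=v\ge v(1)$ on $\N$. Dynkin's formula for $X$ gives $v(1)\E[S_M]\le1$. So $v(1)>0$ implies $\cA<\infty$.

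Conversely, suppose that $\cA<\infty$. For $\varepsilon>0$, add to $F$ an atom of mass $\varepsilon$ at the partition into singletons, and let $v_\varepsilon$ be the function $v$ for the new process. This process can jump to $\infty$. By Lemma \ref{finetti}, therefore, $v_\varepsilon\in\cB$ and $v_\varepsilon(n)\to1$. With $\cL$ and $\cG$ still denoting the original operators, \eqref{backward} reads
\[
\cL v_\varepsilon(n)+\varepsilon n(1-v_\varepsilon(n))=v_\varepsilon(n).
\]
Lemma \ref{compare} then gives $\cG v_\varepsilon\le(1+K)v_\varepsilon$, where $K$ does not depend on $\varepsilon$. Thus $e^{-(1+K)t}v_\varepsilon(X(t))$, stopped at $S_M$, is a supermartingale. By Jensen's inequality and Lemma \ref{skip},
\[
v_\varepsilon(1)\ge v_\varepsilon(M)\,\E\big[e^{-(1+K)S_M}\big]\ge v_\varepsilon(M)\,e^{-(1+K)\cA}.
\]
Letting $M\to\infty$ gives $v_\varepsilon(1)\ge e^{-(1+K)\cA}$.

Up to time $T_M$, the two block-counting chains can be coupled to agree until the first additional jump, which occurs at rate at most $\varepsilon M$. Hence $v_\varepsilon(1)\le\E_1[e^{-T_M}]+\varepsilon M$. Let $\varepsilon\downarrow0$ and then $M\to\infty$, to get $v(1)\ge e^{-(1+K)\cA}>0$.
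\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The Feller property is Lemma \ref{feller}.

(i) The case $\cD=\infty$ is Lemma \ref{Dinf}. Let $\cD<\infty$ and $t>0$. By Lemma \ref{Dfin} there is $t'\in(0,t)$ with $\PP_\infty(N(t')=\infty)=0$, and by \eqref{mono} the same holds under every $\PP_n$. The Markov property at time $t-t'$ gives $\PP_n(N(t)=\infty)=0$ for all $n\in\Nb$.

From any finite state, the process has positive probability of being at $1$ after time $1/2$. Hence $\PP_\infty(N(1)=1)>0$, and by \eqref{mono} this is a lower bound for $\PP_n(N(1)=1)$ for every $n$. This is Doeblin's condition, so $N$ is uniformly ergodic.

(ii) If $\cA=\infty$, then $v$ vanishes on $\N$ by Lemmas \ref{finetti} and \ref{Alem}, so $\zeta=\infty$ almost surely from every finite state. If $\cA<\infty$, then $v(1)>0$. By \eqref{mono}, $\inf_n\PP_n(\zeta\le t)=\PP_1(\zeta\le t)$, which is positive for some $t$. The Markov property at multiples of $t$ shows that $\zeta<\infty$ almost surely.

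Finally, let $\sigma=\inf\{t>0:N(t)=\infty\}$. For every $t>0$ we have $\E_\infty[e^{-\sigma}]\ge e^{-t}\E_\infty[v(N(t))]$. The right-hand side tends to $1$ as $t\downarrow0$, by right-continuity and Lemma \ref{finetti}. Thus $\PP_\infty(\sigma=0)=1$.
\end{proof}

\section{Proof of Theorem \ref{explicit}}

In this section $c>0$, so $r_n\asymp n$ for $n\ge2$ by \eqref{Phi}. The constants $K_1,K_2$, and those implicit in $\asymp$, do not depend on the indices. Put
\[
P_n=\prod_{k=2}^n\Big(1+\frac{\mb(k)}{r_k}\Big).
\]
Since $\mb(k)/r_k=O(1/k)$, we have $P_n\asymp E_n$.

\begin{lemma}\label{volterra}
Let $w_1,b\ge0$, not both zero, and suppose that $r_nw_n=b+\sum_{k<n}\mb(n-k)w_k$ for $n\ge2$. Then, for $n\ge2$,
\[
W_n:=\sum_{k\le n}w_k\asymp P_nU_n,\qquad\text{where}\quad U_n=w_1+\sum_{k=2}^n\frac b{r_kP_k}.
\]
\end{lemma}

\begin{proof}
Let $V_n=W_n/P_n$. The recursion can be written as
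\[
V_n-V_{n-1}=\frac1{r_nP_n}\Big(b+\sum_{k<n}\big(\mb(n-k)-\mb(n)\big)w_k\Big).
\]
All the terms are nonnegative, so $V$ is nondecreasing. Summing, and using that $P$ is nondecreasing,
\begin{equation}\label{UV}
U_n\le V_n\le U_n+\sum_{k<n}e_k\frac{w_k}{P_k},
\qquad e_k:=\sum_{l>k}\frac{\mb(l-k)-\mb(l)}{r_l}.
\end{equation}
For $i\in\N$, the mass $\mu(i)$ appears in the $l$th term of $e_k$ exactly when $\max(i,k)<l\le i+k$. Therefore
\[
e_k\le K_1\sum_{i\in\N}\mu(i)\frac{\min(i,k)}{\max(i,k)} .
\]
It follows that $e_k\to0$. Also $\sum_ke_k/k\le2K_1\mb(1)$, because $\sum_{k\le i}1/i+\sum_{k>i}i/k^2\le2$.

Next, for $k\ge2$,
\[
\frac{w_k}{P_k}=V_k-V_{k-1}+V_{k-1}\Big(1-\frac{P_{k-1}}{P_k}\Big)\le V_k-V_{k-1}+\frac{K_2V_k}k .
\]
Choose $k_0$ so that $\sup_{k>k_0}e_k+K_2\sum_{k>k_0}e_k/k\le1/2$. The terms of \eqref{UV} with $k>k_0$ then sum to at most $V_n/2$. Hence $V_n\le2U_n+2\sum_{k\le k_0}e_kw_k/P_k$. As $U_n\ge U_2>0$, this proves the lemma.
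\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Let $\Sigma_n=\sum_{k=2}^n1/(kE_k)$. Applying Lemma \ref{volterra} to $w_n=nm_n$ and to $w_n=ng_n$ gives
\begin{equation}\label{two}
\sum_{k\le n}km_k\asymp E_n,\qquad\sum_{k\le n}kg_k\asymp E_n\Sigma_n .
\end{equation}
Since $1/k=\sum_{n\ge k}1/(n(n+1))$, the series $\cD$ converges if and only if $\sum_nE_n\Sigma_n/n^2$ does. In the same way, $\sum_nm_n$ converges if and only if $\sum_nE_n/n^2$ does.

Suppose that $\lambda>0$. Then $E_n$ grows at least like a positive power of $n$, so $\Sigma_\infty<\infty$. The first assertion follows from Theorem \ref{main}. The second holds because $N$ can jump to $\infty$.

Suppose that $\lambda=0$. Then $\mb(k)\to0$, so $E_n=n^{o(1)}$, and also $\Sigma_n=O(\log n)$. The series $\cD$, $\sum_nE_n/n^2$ and $\sum_nm_n$ therefore all converge, which proves the first assertion. Since $s_\infty\le\cA\le s_\infty\sum_nm_n$, it remains to show that $s_\infty<\infty$ if and only if $\Sigma_\infty<\infty$. By \eqref{two},
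\[
\Sigma_n\asymp\frac{\sum_{k\le n}km_ks_k}{\sum_{k\le n}km_k}.
\]
If $s_\infty<\infty$, the right-hand side is bounded. Conversely, if $\Sigma_\infty<\infty$, then $E_n\to\infty$. The denominator then diverges, so the right-hand side tends to $s_\infty$, which must be finite.
\end{proof}

\section{Proof of Theorem \ref{window}}

Let $\eta=\psi(2-\alpha)-\psi(1)$ and $\eta^*=\psi(1)-\psi(\alpha)$. Differentiating the beta integral in its parameters shows that
\[
\eta=(1-\alpha)\int_0^1t^{-\alpha}\log\frac1{1-t}\,\dd t,
\qquad
\eta^*=\frac{\sin\pi\alpha}\pi\int_0^\infty\frac{t^{-\alpha}\log(1+t)}{1+t}\,\dd t .
\]

\begin{lemma}\label{expand}
Fix $p\ge1$. As $n\to\infty$,
\begin{align}
\sum_{k=2}^{n-1}\frac{\mb(n-k)}{\log^pk}&=\frac{\ell(n)}{\log^pn}\Big(1+\frac{p\eta+o(1)}{\log n}\Big),\label{e1}\\
\sum_{k\ge1}\frac{n\,\mb(k)}{(n+k)\log^p(n+k)}&=\frac{\ell^*(n)}{\log^pn}\Big(1-\frac{p\eta^*+o(1)}{\log n}\Big).\label{e2}
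\end{align}
Moreover, $\ell$ and $\ell^*$ are regularly varying with index $1-\alpha$.
\end{lemma}

\begin{proof}
Fix $0<\varepsilon<\min(\alpha,1-\alpha)$. By Potter's bounds \cite[Theorem 1.5.6]{BGT}, the ratio $\mb(j)/\mb(n)$ is at most a constant times $\max\{(j/n)^{-\alpha-\varepsilon},(j/n)^{-\alpha+\varepsilon}\}$. It tends to $t^{-\alpha}$ when $j/n\to t>0$. We may therefore apply dominated convergence to the Riemann sums below. In particular,
\[
\ell(n)\sim\frac{n\mb(n)}{1-\alpha},\qquad\ell^*(n)\sim\frac{\pi\,n\mb(n)}{\sin\pi\alpha}.
\]

In \eqref{e1}, the terms with $k\le\sqrt n$ contribute $O(\ell(n)/\sqrt n)$, as do the corresponding terms of $\ell(n)=\sum_{k=0}^{n-1}\mb(n-k)$. They can thus be ignored. For $\sqrt n<k<n$, the quantity
\[
\big((\log n/\log k)^p-1\big)\log n
\]
lies between $0$ and a constant times $\log(n/k)$. It tends to $p\log(1/(1-t))$ when $(n-k)/n\to t\in(0,1)$. Its sum against the weights $\mb(n-k)/\ell(n)$ therefore tends to $p\eta$, which is \eqref{e1}.

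For \eqref{e2}, the quantity
\[
\big(1-(\log n/\log(n+k))^p\big)\log n
\]
lies between $0$ and $p\log(1+k/n)$, and tends to $p\log(1+t)$ when $k/n\to t$. Its sum against the weights $n\mb(k)/((n+k)\ell^*(n))$ tends to $p\eta^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{window}]
(i) The sequence $w_n=ng_n$ is positive for $n\ge2$, and satisfies
\[
r_nw_n-\sum_{k=2}^{n-1}\mb(n-k)w_k=1 .
\]
For $\phi_n=\log^{-p}n$, equation \eqref{e1} gives
\begin{equation}\label{super}
r_n\phi_n-\sum_{k=2}^{n-1}\mb(n-k)\phi_k=\frac{\ell(n)}{\log^{p+1}n}\big(\delta_n-p\eta+o(1)\big).
\end{equation}

If $\liminf\delta_n>\eta$, choose $p>1$ with $p\eta<\liminf\delta_n$. Then \eqref{super} tends to infinity, so it is at least $1$ for all $n$ beyond some $n_0$. Take $A\ge1$ such that $w_n\le A\phi_n$ for $2\le n\le n_0$. By induction this holds for all $n\ge2$. Hence $\cD\le A\sum_n1/(n\log^pn)<\infty$.

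If $\limsup\delta_n<\eta$, take $p=1$. Then \eqref{super} is eventually negative, and the same induction gives $w_n\ge A'\phi_n$ for some $A'>0$ and all $n\ge2$. Hence $\cD=\infty$. Theorem \ref{main}(i) now applies in both cases.

\medskip

(ii) Note that $\lambda=0$. Given $p\ge1$ and $n_0\ge2$, let $f$ vanish on $[n_0]$ and have $\nabla f(n)=1/(n\log^pn)$ for $n>n_0$. Formula \eqref{tail} remains valid when $f$ is unbounded. It shows that $0<\cG f(n)<\infty$ for $n\le n_0$. With \eqref{e2} it also gives
\[
\cG f(n)=\frac{\ell^*(n)}{\log^{p+1}n}\big(\delta^*_n-p\eta^*+o(1)\big),\qquad n>n_0,
\]
where the right-hand side does not depend on $n_0$. By Dynkin's formula,
\begin{equation}\label{last}
\E[f(X(S_M))]=\E\int_0^{S_M}\cG f(X(t))\,\dd t .
\end{equation}

If $\liminf\delta^*_n>\eta^*$, choose $p>1$ with $p\eta^*<\liminf\delta_n^*$, and then $n_0$ so large that $\inf_{n\in\N}\cG f(n)>0$. As $f$ is bounded, \eqref{last} shows that $\E[S_M]$ is bounded. So $\cA<\infty$ by Lemma \ref{skip}.

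If $\limsup\delta^*_n<\eta^*$, take $p=1$. Then $\cG f$ is bounded above, while the left-hand side of \eqref{last} is at least $f(M)$, which tends to infinity. So $\cA=\infty$. Theorem \ref{main}(ii) completes the proof.
\end{proof}

\end{document}
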